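\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Hd}{\mathbb{H}_d}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\tn}[1]{{\left\vert\kern-0.25ex\left\vert\kern-0.25ex\left\vert #1\right\vert\kern-0.25ex\right\vert\kern-0.25ex\right\vert}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\spec}{sp}

\title{A Spectral Universality Principle for Strong Rayleigh Distributions}
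\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Matrix Chernoff and Bernstein inequalities are known for strong Rayleigh distributions, a class that includes random spanning trees and determinantal measures. Such inequalities can overestimate the norm by a logarithmic factor, and they do not locate the other eigenvalues. For independent summands, Brailovskaya and van Handel overcame these limitations by comparing the spectrum with that of a Gaussian matrix. We prove such a comparison for every strong Rayleigh distribution. If $\xi$ is strong Rayleigh and the matrices $A_i$ are individually small, then each ordered eigenvalue of $A_0+\sum_i\xi_iA_i$ is close to the corresponding eigenvalue of the Gaussian matrix with the same mean and covariance. The error has the same form as in the independent case, and no decay of correlations is assumed. As a result, the sharp matrix concentration inequalities of free probability extend to this class, and we obtain the leading term of the error of spectral sparsification by random spanning trees. The proof combines a semidefinite bound on the third moments of a strong Rayleigh measure with stochastic localization.
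\end{abstract}

\section{Introduction}

A matrix concentration inequality estimates the spectrum of a random matrix from a few parameters that are easy to compute. The best known example is the matrix Bernstein inequality \cite{Tro12}. It bounds the expected norm of a sum of independent centered $d\times d$ matrices by a multiple of $\sigma\sqrt{\log d}+R\log d$, where $\sigma^2$ is the norm of the variance and $R$ bounds the summands. The factor $\sqrt{\log d}$ is needed for diagonal matrices, but in many other examples the norm is close to $2\sigma$.

A more precise theory has emerged in the last few years, and it has two parts. The first compares a Gaussian matrix with a deterministic operator from free probability \cite{BBvH23,BCSvH24}. The second is the universality principle of Brailovskaya and van Handel \cite{BvH24}, which says that an independent sum with small summands has nearly the same spectrum as the Gaussian matrix with its mean and covariance (see \cite{Tro26} for another approach). Together they determine spectral edges, gaps and outliers to leading order. Universality has been extended to summands driven by a mixing Markov chain \cite{VWS23} and to certain matrices with nonlinearly correlated entries \cite{BDM26}.

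Many random matrices in algorithms have a different kind of dependence. A random spanning tree, a determinantal sample and a sample without replacement all select elements that repel one another. The correlations may have long range, and they can change the variance by more than a constant factor. These examples belong to the class of strong Rayleigh measures of Borcea, Br\"and\'en and Liggett \cite{BBL09}. Kyng and Song \cite{KS18} proved a matrix Chernoff bound for this class, and Kaufman, Kyng and Sold\`a \cite{KKS22} removed a logarithmic loss from it. Aoun, Banna and Youssef \cite{ABY20} and Kathuria \cite{Kat20} treated Lipschitz functions through matrix Poincar\'e inequalities. Stronger Bernstein and subgaussian bounds are due to Adamczak and Kavvadias \cite{AK25} and to Ercan \cite{Erc26}, whose results cover all matroids. All of these are upper bounds of the classical type, with a logarithm of the dimension in the leading term.

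In this paper we prove the universality principle for all strong Rayleigh measures. Central limit theorems for strong Rayleigh counts in fixed dimension were known \cite{GLP17,MS19}. We are not aware of an earlier result that locates the spectrum for arbitrary matrix coefficients, even for spanning trees or determinantal measures.

To state the result, let $\xi$ be a random vector in $\{0,1\}^n$ with law $\mu$. Its generating polynomial is
\[
g(z)=\E\prod_{i=1}^n z_i^{\xi_i}.
\]
The measure is \emph{strong Rayleigh} if $g(z)\neq0$ whenever every $z_i$ has positive imaginary part. It is \emph{homogeneous} if $\sum_i\xi_i$ is constant. Let $\Hd$ be the space of Hermitian $d\times d$ matrices, with $d\ge2$, and fix $A_0,\dots,A_n\in\Hd$ such that $\|A_i\|\le R$ for $i\geq1$. We compare
\[
X=A_0+\sum_{i=1}^n\xi_iA_i\qquad\text{with}\qquad G=A_0+\sum_{i=1}^n\gamma_iA_i,
\]
where $\gamma$ is the Gaussian vector with the same mean and covariance as $\xi$. The relevant parameters are
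\[
\sigma^2=\big\|\E(X-\E X)^2\big\|,\qquad
\sigma_*^2=\sup_{|x|=|y|=1}\E|\langle x,(X-\E X)y\rangle|^2,\qquad
\tau^2=\Big\|\sum_{i=1}^n\operatorname{Var}(\xi_i)A_i^2\Big\|.
\]
Thus $\tau$ is the value that $\sigma$ would take if the coordinates were independent. We will see that $\sigma^2\le2\tau^2$, but $\sigma$ can be far smaller. Put $\ell=\log(e+\tau^2/R^2)$, which is at most $\log(e+\E\sum_i\xi_i)$, and
\[
\varepsilon(s)=\min\Big\{R^{1/3}\tau^{2/3}s^{2/3}+Rs,\ \ (\ell R)^{1/3}\sigma^{2/3}s^{2/3}+\ell Rs\Big\}.
\]
We write $\lambda_1(Y)\ge\dots\ge\lambda_d(Y)$ for the eigenvalues of $Y\in\Hd$.

\begin{theorem}\label{thm:main}
There is a universal constant $C$ such that the following hold for every strong Rayleigh measure and all $A_0,\dots,A_n$ as above.
\begin{enumerate}
\item[(a)] For every $s>0$,
\[
\Pr\Big[\max_{1\le k\le d}|\lambda_k(X)-\E\lambda_k(G)|>C\big(\sigma_*\sqrt s+\varepsilon(s)\big)\Big]\le de^{-s}.
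\]
\item[(b)] For every $k$ and every $1$-Lipschitz function $\psi:\R\to\R$,
\[
\big|\E\psi(\lambda_k(X))-\E\psi(\lambda_k(G))\big|\le C\varepsilon(\log d).
\]
\end{enumerate}
\end{theorem}

The Gaussian theory now applies to $X$. Write $G=\E X+\sum_l g_lG_l$ with independent standard normal $g_l$. The \emph{free model} is $X_{\rm free}=\E X\otimes1+\sum_lG_l\otimes s_l$, where the $s_l$ are free standard semicircular elements. It depends only on the mean and covariance of $X$, and $\|X_{\rm free}-\E X\otimes1\|\le2\sigma$ \cite{BBvH23}. Let $v^2$ be the norm of the $d^2\times d^2$ covariance matrix of the entries of $X$, so that $\sigma_*\le\min\{v,\sigma\}$. Let $d_H$ denote Hausdorff distance.

\begin{corollary}\label{cor:free}
For every $s>0$, with probability at least $1-de^{-s}$,
\[
d_H\big(\spec(X),\spec(X_{\rm free})\big)\le C\big(\sqrt{v\sigma}\,(\log d)^{3/4}+\sigma_*\sqrt s+\varepsilon(s)\big).
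\]
The same bound holds for $\|X-\E X\|-2\sigma$, with the same probability.
\end{corollary}

Section~\ref{sec:compare} relates these statements to \cite{BvH24} and \cite{KKS22} and applies them to random spanning trees. It also shows that Theorem~\ref{thm:main} fails for general matroids.

The proof has two steps. In Section~\ref{sec:third} we show that each slice of the third moment tensor of $\xi$ is dominated, in the semidefinite order, by a local piece of the covariance matrix. This remains true along a version of Eldan's stochastic localization \cite{Eld13}, which reveals $\xi$ gradually. In Section~\ref{sec:univ} we replace the part of $\xi$ that is still unknown by a Gaussian with the current conditional covariance. It\^o's formula expresses the resulting error exactly through third moments, so the higher cumulants used in \cite{BvH24} never appear. Completing a martingale by a Gaussian is a classical device \cite{Bol82}. Stochastic localization was used for Euclidean central limit theorems in \cite{EMZ20}, and for Rayleigh measures in \cite{ES22}.

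Throughout, $\|\cdot\|$ is the operator norm, $|\cdot|$ is the Euclidean norm and $\preceq$ is the semidefinite order. The letter $C$ denotes a universal constant that may change from line to line. We assume $\sigma>0$, since otherwise $X=G$ is deterministic.

\section{A Third Moment Inequality for Strong Rayleigh Measures}\label{sec:third}

We begin with a standard reduction.

\begin{fact}[{\cite[Theorem 4.2]{BBL09}}]
Every strong Rayleigh measure on $\{0,1\}^n$ is the law of the first $n$ coordinates under a homogeneous strong Rayleigh measure on $\{0,1\}^{2n}$.
\end{fact}

Giving the new coordinates the coefficient $A_i=0$ changes none of $X,G,\sigma,\sigma_*,\tau$. We therefore assume in this section and the next that $\mu$ is homogeneous. Define
\[
m=\E\xi,\qquad\Sigma=\Cov(\xi),\qquad K_i=\E\big[(\xi_i-m_i)(\xi-m)(\xi-m)^{\mathsf T}\big].
\]
Put $b_i=\Sigma_{ii}=m_i(1-m_i)$ and $c_{ij}=-\Sigma_{ij}$ for $j\ne i$. Homogeneity gives $\Sigma\one=0$, so $\sum_{j\ne i}c_{ij}=b_i$. In other words, $\Sigma$ is the Laplacian of a graph with edge weights $c_{ij}$. Let
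\[
L_i=\sum_{j\neq i}c_{ij}(e_i-e_j)(e_i-e_j)^{\mathsf T}
\]
be the Laplacian of the star at $i$. Then $\sum_iL_i=2\Sigma$.

\begin{theorem}\label{thm:third}
For a homogeneous strong Rayleigh measure, all $c_{ij}$ are nonnegative, and
\[
-L_i\preceq K_i\preceq L_i\qquad\text{for every }i.
\]
\end{theorem}

The first assertion is the usual negative correlation. The second rests on the concavity of a ratio of polynomials. This is a known property of hyperbolic polynomials (see \cite{BGLS01}), and we include a proof of the case we need.

\begin{lemma}\label{lem:ratio}
Suppose $b_i>0$. Write $g=g_0+z_ig_1$, where $g_0,g_1$ are polynomials in the other variables, and let $h=g_0/g_1$. Then $\nabla h(\one)$ has nonnegative entries and $\nabla^2h(\one)\preceq0$.
\end{lemma}

\begin{proof}
Both $g_0$ and $g_1$ are nonzero and have nonnegative coefficients. Fix a vector $a$ with positive entries. The real rational function $u(\zeta)=h(\one+\zeta a)$ has no pole in $[0,\infty)$. If $\operatorname{Im}\zeta>0$ and $g_1(\one+\zeta a)\ne0$, then $g$ vanishes at the point with $z_i=-u(\zeta)$ and other coordinates $\one+\zeta a$. The strong Rayleigh property forces $\operatorname{Im}u(\zeta)\ge0$. A real rational function with this property has the form
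\[
u(\zeta)=\beta_0+\beta_1\zeta-\sum_l\frac{\kappa_l}{\zeta-\zeta_l},\qquad\beta_1\ge0,\quad\kappa_l>0,\quad\zeta_l\in\R.
\]
Here every $\zeta_l$ is negative, so $u'(0)\ge0$ and $u''(0)\le0$. The first inequality gives the claim about the gradient. The second says that $a^{\mathsf T}\nabla^2h(\one)a\le0$ for positive $a$. Since $h$ is homogeneous of degree one, $\nabla^2h(\one)\one=0$. Adding a multiple of $\one$ therefore extends the inequality to every $a$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:third}}

If $b_i=0$, then $K_i$ and all $c_{ij}$ vanish. Otherwise let $m^0,\Sigma^0$ and $m^1,\Sigma^1$ be the mean and covariance of $\xi$ given $\xi_i=0$ and $\xi_i=1$. Put $w=\nabla h(\one)/h(\one)$, extended by $w_i=0$. By Lemma~\ref{lem:ratio} and Euler's identity, $w$ is a probability vector.

Up to a constant, $y\mapsto\log h(e^y)$ is the difference of the two conditional log-Laplace transforms of $(\xi_j)_{j\ne i}$. Its first two derivatives at $y=0$ give
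\[
\Delta:=m^1-m^0=e_i-w,\qquad
\Sigma^0-\Sigma^1=\frac{\nabla^2h(\one)}{h(\one)}+S\preceq S,
\qquad\text{where } S=\diag(w)-ww^{\mathsf T}.
\]
The vector $\one-\xi$ is also homogeneous and strong Rayleigh. Indeed, its generating polynomial is $z_1\cdots z_n\,g(1/z_1,\dots,1/z_n)$, and the real polynomial $g$ has no zero with all coordinates in the lower half-plane. Passing to $\one-\xi$ exchanges $\Sigma^0$ and $\Sigma^1$, and it preserves $\Delta$ and hence $w$. Thus
\[
-S\preceq\Sigma^1-\Sigma^0\preceq S.
\]
Conditioning on $\xi_i$ gives $\Sigma e_i=b_i\Delta$, so $c_{ij}=b_iw_j\ge0$. It also gives the first of the identities
\[
K_i=b_i\big(\Sigma^1-\Sigma^0+(1-2m_i)\Delta\Delta^{\mathsf T}\big),\qquad
L_i=b_i\big(S+\Delta\Delta^{\mathsf T}\big).
\]
The second holds because $e_i-e_J$ has mean $\Delta$ and covariance $S$ when $J$ has law $w$. Since $|1-2m_i|\le1$, the theorem follows. \qed

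\medskip

We now transfer these bounds to matrices. For $x\in\R^n$ and a real symmetric $n\times n$ matrix $S$, write
\[
A(x)=\sum_{i=1}^nx_iA_i,\qquad A[S]=\sum_{i,j=1}^nS_{ij}A_iA_j.
\]
The map $S\mapsto A[S]$ preserves the semidefinite order, because $A[xx^{\mathsf T}]=A(x)^2$. Put
\[
V=A[\Sigma],\qquad B=\sum_ib_iA_i^2,\qquad Z_i=A(\Sigma e_i),\qquad D_i=A[L_i].
\]
Then $\|V\|=\sigma^2$ and $\|B\|=\tau^2$.

\begin{lemma}\label{lem:matrix}
We have $\sum_iD_i=2V\preceq4B$, and for every $i$,
\[
0\preceq D_i\preceq4R^2b_iI,\qquad Z_i^2\preceq b_iD_i,\qquad A[K_i]^2\preceq4R^2b_iD_i.
\]
\end{lemma}

\begin{proof}
The bounds on $D_i$ and $\sum_iD_i$ follow from $D_i=\sum_{j\ne i}c_{ij}(A_i-A_j)^2$ and $(A_i-A_j)^2\preceq2A_i^2+2A_j^2$. Since $Z_i=\sum_{j\ne i}c_{ij}(A_i-A_j)$, operator convexity of the square gives $Z_i^2\preceq b_iD_i$. Finally, Theorem~\ref{thm:third} gives $-D_i\preceq A[K_i]\preceq D_i$. So $A[K_i]=D_i^{1/2}QD_i^{1/2}$ for a Hermitian contraction $Q$, and $A[K_i]^2\preceq\|D_i\|D_i$.
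\end{proof}

\subsection{Variance bounds along stochastic localization}

For $y\in\R^n$, let $\mu^y$ be the probability measure proportional to $e^{\langle y,x\rangle}\mu(x)$. Tilting rescales the variables of $g$ by positive numbers, so $\mu^y$ is homogeneous and strong Rayleigh. Fix $\delta>0$ and a standard Brownian motion $W$ in $\R^n$, with filtration $(\mathcal F_t)$. Let $y_t$ solve
\[
dy_i=\alpha_i\,dW_i+\alpha_i^2\big(m_i-\tfrac12\big)dt,\qquad\alpha_i=(b_i+\delta)^{-1/2},
\]
starting from zero, where $m_i$ and $b_i$ are computed under $\mu_t:=\mu^{y_t}$. The coefficients are bounded Lipschitz functions of $y$, so the solution exists for all time. From now on $m,b_i,\Sigma,K_i,L_i,V,B,Z_i,D_i$ refer to $\mu_t$, and we display the time only when needed. The numbers $\sigma,\sigma_*,\tau$ keep their original meaning. Note that $\alpha_i^2b_i\le1$.

The weights of $\mu_t$ are martingales:
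\begin{equation}\label{eq:loc}
d\mu_t(x)=\mu_t(x)\sum_i\alpha_i(x_i-m_i)\,dW_i.
\end{equation}
To check this, multiply $\mu(x)$ by the stochastic exponential of $\int\sum_i\alpha_i(x_i-m_i)dW_i$. Since $x_i^2=x_i$, the resulting measure is proportional to $\mu^{y_t}$. Its total mass therefore has zero differential and stays equal to one.

It\^o's formula and \eqref{eq:loc} give
\begin{equation}\label{eq:moments}
dm=\sum_i\alpha_i\Sigma e_i\,dW_i,\qquad
d\Sigma=\sum_i\alpha_iK_i\,dW_i-\sum_i\alpha_i^2(\Sigma e_i)(\Sigma e_i)^{\mathsf T}dt.
\end{equation}
In particular, the drift of $b_j$ is at most $-b_j^2/(b_j+\delta)\le-b_j+\delta$. Put $M=A_0+A(m)$ and $E_i=\sum_j\Sigma_{ij}(1-2m_j)A_j^2$. Then
\[
dM=\sum_i\alpha_iZ_i\,dW_i,\qquad
dV=\sum_i\alpha_iA[K_i]\,dW_i+F^V\,dt,\qquad
dB=\sum_i\alpha_iE_i\,dW_i+F^B\,dt,
\]
where $F^V\preceq0$ and $F^B\preceq-B+\delta nR^2I$. The noise coefficients satisfy
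\begin{equation}\label{eq:qv}
\sum_i\alpha_i^2Z_i^2\preceq4B,\qquad
\sum_i\alpha_i^2A[K_i]^2\preceq8R^2V,\qquad
\sum_i\alpha_i^2E_i^2\preceq4R^2B.
\end{equation}
The first two bounds come from Lemma~\ref{lem:matrix}. For the third, use $\sum_j|\Sigma_{ij}|=2b_i$ and operator convexity to get $E_i^2\preceq2b_i\sum_j|\Sigma_{ij}|A_j^4$, and sum over $i$.

We use the continuous-time form of the trace exponential method of \cite{Tro12}.

\begin{lemma}\label{lem:super}
Let $dH=\sum_iN_i\,dW_i+F\,dt$ be a process in $\Hd$ with $F+\frac12\sum_iN_i^2\preceq\rho I$ for a constant $\rho$. Then $e^{-\rho t}\Tr e^{H_t}$ is a supermartingale.
\end{lemma}

\begin{proof}
In an eigenbasis of $H$, with eigenvalues $h_a$, the second derivative of $\Tr e^H$ in the direction $N$ is
\[
\sum_{a,b}|N_{ab}|^2\frac{e^{h_a}-e^{h_b}}{h_a-h_b}\le\sum_{a,b}|N_{ab}|^2\frac{e^{h_a}+e^{h_b}}2=\Tr(e^HN^2).
\]
Hence the drift of $\Tr e^H$ is at most $\rho\Tr e^H$. A nonnegative local supermartingale is a supermartingale.
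\end{proof}

The first consequence is a Bernstein bound of the kind proved in \cite{AK25,Erc26}. We need it only for the fluctuation that remains when the localization is stopped.

\begin{proposition}\label{prop:bern}
For $Y=X$ and for $Y=G$,
\[
\E\exp\Big(\frac{\|Y-\E Y\|}{8R}\Big)\le2d\exp\Big(\frac{\tau^2}{8R^2}\Big).
\]
\end{proposition}

\begin{proof}
Let $\theta=\pm1/(8R)$, $\kappa=1/(8R^2)$ and $H_t=\theta(M_t-M_0)+\kappa B_t$. By \eqref{eq:qv}, its noise coefficients satisfy
\[
\tfrac12\sum_iN_i^2\preceq(4\theta^2+4\kappa^2R^2)B=\kappa B.
\]
So Lemma~\ref{lem:super} applies with $\rho=\delta n/8$. Since $B_t\succeq0$,
\[
\E\Tr e^{\theta(M_t-M_0)}\le\E\Tr e^{H_t}\le d\,e^{\kappa\tau^2+\delta nt/8}.
\]
Given $\mathcal F_t$, draw $\xi$ from $\mu_t$. Then $\xi$ has law $\mu$ by \eqref{eq:loc}, and $\E|\xi-m_t|^2=\sum_j\E b_j\le n(e^{-t}+\delta)$. Taking $\delta=t^{-2}$ and $t\to\infty$ gives $\E\Tr e^{\theta(X-\E X)}\le de^{\kappa\tau^2}$.

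For the Gaussian matrix, Lemma~\ref{lem:super} with constant coefficients gives $\E\Tr e^{\theta(G-\E G)}\le de^{\theta^2\sigma^2/2}\le de^{\kappa\tau^2}$. In both cases, add the bounds for the two signs of $\theta$.
\end{proof}

\begin{proposition}\label{prop:var}
Let $s\ge\log(9d)$, and put
\[
T=\max\Big\{0,\log\frac{\tau^2}{R^2s}\Big\},\qquad
\mathcal V=\min\big\{12\tau^2,\ 2\sigma^2T+4R^2sT^2\big\}.
\]
If $\delta nT\le1$, then with probability at least $1-3de^{-s}$,
\begin{equation}\label{eq:good}
\|B_T\|\le6R^2s\qquad\text{and}\qquad\int_0^T\|V_t\|\,dt\le\mathcal V.
\end{equation}
Both inequalities also hold in expectation.
\end{proposition}

\begin{proof}
Let $\beta_t=2\tau^2e^{-t}+4R^2s$ and $\kappa_t=2s/\beta_t$. Then $\kappa_t'=\kappa_t-2R^2\kappa_t^2$ and $\kappa_t\le1/(2R^2)$. By \eqref{eq:qv}, Lemma~\ref{lem:super} applies to $H_t=\kappa_tB_t$ with $\rho=\delta n/2$. Also $\Tr e^{H_0}\le de^s$. The maximal inequality for nonnegative supermartingales and Jensen's inequality give
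\[
\Pr\Big[\sup_{t\le T}\|H_t\|>2s\Big]\le2de^{-s},\qquad
\E\|H_t\|\le s+\tfrac12+\log d\le2s\quad(t\le T).
\]
So $\|B_t\|\le\beta_t$ for all $t\le T$ outside an event of probability $2de^{-s}$, and $\E\|B_t\|\le\beta_t$.

Next let $\nu_t=2\sigma^2+8R^2st$ and $\kappa_t=2s/\nu_t$, so that $\kappa_t'=-4R^2\kappa_t^2$. Lemma~\ref{lem:super} applies to $H_t=\kappa_tV_t$ with $\rho=0$. In the same way, $\|V_t\|\le\nu_t$ for all $t$ outside an event of probability $de^{-s}$, and $\E\|V_t\|\le\nu_t$.

To finish, recall that $V\preceq2B$, and observe that $\beta_T\le6R^2s$ and
\[
\int_0^T2\beta_t\,dt\le4\tau^2+8R^2sT\le12\tau^2,\qquad
\int_0^T\nu_t\,dt=2\sigma^2T+4R^2sT^2.\qedhere
\]
\end{proof}

\section{Universality from the Third Moment Inequality}\label{sec:univ}

Let $\zeta$ be a standard Gaussian vector in $\R^n$, independent of $W$, and define
\[
Y_t=M_t+A(\Sigma_t^{1/2}\zeta).
\]
Given $\mathcal F_t$, this is the Gaussian model associated with $\mu_t$. In particular, $Y_0$ has the law of $G$. We will show that the law of each eigenvalue of $Y_t$ changes slowly.

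We first need a norm for derivatives of functions on $\Hd$. Call an $r$-linear form on $\Hd$ \emph{elementary} if it can be written as
\[
\Lambda[H_1,\dots,H_r]=\big\langle x,\ (H_{\pi(1)}\otimes I)\,Q_1\,(H_{\pi(2)}\otimes I)\cdots Q_{r-1}\,(H_{\pi(r)}\otimes I)\,y\big\rangle.
\]
Here $\pi$ is a permutation, $x,y$ are vectors of length at most one in some $\C^d\otimes\C^{d'}$, and the $Q_l$ are contractions on that space. This is the representation familiar from the theory of completely bounded multilinear maps \cite{CS87}. Let $\tn{\cdot}$ be the norm whose unit ball is the closed absolutely convex hull of the elementary forms. It is a norm on the finite-dimensional space of complex-valued $r$-linear forms, because elementary forms are uniformly bounded and include all products of matrix entries.

\begin{lemma}\label{lem:norm}
The norm $\tn{\cdot}$ has the following properties.
\begin{enumerate}
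\item[(i)] It does not increase when the arguments are permuted or some of them are set equal to $I$. (The norm of a form with no arguments is its modulus.)
\item[(ii)] For forms in disjoint sets of arguments, $\tn{\Lambda\Lambda'}\le\tn{\Lambda}\,\tn{\Lambda'}$.
\item[(iii)] Let $\omega\succ0$, let $Q_1,\dots,Q_r$ be contractions on $\C^d$, and let $t_l\geq0$ with $\sum_lt_l=1$. Then the form
\[
\Lambda_t[H_1,\dots,H_r]=\Tr\big(\omega^{t_1}Q_1H_1\cdots\omega^{t_r}Q_rH_r\big)
\]
satisfies $\tn{\Lambda_t}\le\Tr\omega$.
\end{enumerate}
\end{lemma}

\begin{proof}
It suffices to check (i) and (ii) on elementary forms. Property (i) is immediate. For (ii), enlarge $d'$ so that both forms act on the same space. If their end vectors are $x,y$ and $x',y'$, join the two expressions by the contraction $y\,x'^*$.

For (iii) we use complex interpolation, in the spirit of the trace inequality of \cite[Section 5]{BvH24}. Assume $\Tr\omega=1$. The form $\Lambda_z$ is an entire function of $z\in\C^r$, and it is bounded when $\operatorname{Re}z$ is bounded. By the three lines theorem, the function $t\mapsto\sup_{u\in\R^r}\tn{\Lambda_{t+\ii u}}$ is quasiconvex. So we only need to bound it at the vertices of the simplex. At a vertex, the unitaries $\omega^{\ii u_l}$ can be absorbed into the contractions. After a cyclic relabeling the form becomes
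\[
\Tr(\omega Q_1H_1\cdots Q_rH_r)=\big\langle Q_1^*\omega^{1/2},\ H_1Q_2H_2\cdots Q_rH_r\,\omega^{1/2}\big\rangle_{\rm HS}.
\]
This is elementary, since left multiplication by $H$ on the Hilbert--Schmidt space is $H\otimes I$.
\end{proof}

The next theorem is the comparison principle behind all of our results. We write $\nabla^r\Phi$ for the $r$th derivative of $\Phi$, viewed as an $r$-linear form.

\begin{theorem}\label{thm:drift}
Let $\Phi:\Hd\to\R$ be smooth, and suppose that $\Phi$ and its first four derivatives grow at most exponentially. Put $U_t=\E[\Phi(Y_t)\mid\mathcal F_t]$. Then $U_t-\int_0^tJ_u\,du$ is a local martingale for a process $J$ satisfying
\[
|J_t|\le\|V_t\|\;\E\Big[\,2R\tn{\nabla^3\Phi(Y_t)}+R^2\tn{\nabla^4\Phi(Y_t)}\ \Big|\ \mathcal F_t\Big].
\]
\end{theorem}

\begin{proof}
Let $\mathcal E\subseteq\R^n$ be the span of the differences of points in the support of $\mu$. All the $\mu_t$ have this same support. Hence $\Sigma_t$ is positive definite on $\mathcal E$, and both $\Sigma_t$ and $K_i$ vanish on $\mathcal E^\perp$. On the set of such covariance matrices, the function
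\[
U(m,\Sigma)=\E\,\Phi\big(A_0+A(m+\Sigma^{1/2}\zeta)\big)
\]
is smooth. Differentiating in $m$ along $u$ replaces $\Phi$ by $\nabla\Phi[A(u)]$. By the heat equation, differentiating in $\Sigma$ along $uu^{\mathsf T}$, with $u\in\mathcal E$, replaces $\Phi$ by $\frac12\nabla^2\Phi[A(u),A(u)]$.

By Theorem~\ref{thm:third}, $K_i=L_i^{1/2}QL_i^{1/2}$ for a real symmetric contraction $Q$. Diagonalizing $Q$ gives
\[
K_i=\sum_a\epsilon_{ia}u_{ia}u_{ia}^{\mathsf T},\qquad L_i=\sum_au_{ia}u_{ia}^{\mathsf T},\qquad|\epsilon_{ia}|\le1.
\]
The vectors $u_{ia}$ lie in $\mathcal E$, since $L_i\preceq2\Sigma$. Put $P_{ia}=A(u_{ia})$, so that $\sum_aP_{ia}^2=D_i$.

Apply It\^o's formula to $U_t=U(m_t,\Sigma_t)$, using \eqref{eq:moments}. The quadratic variation of $m$ contributes $\frac12\sum_i\alpha_i^2\nabla^2\Phi[Z_i,Z_i]$, and the drift of $\Sigma$ cancels this term exactly. What remains is
\begin{equation}\label{eq:drift}
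J_t=\E\Big[\tfrac12\,\mathcal T_3\big(\nabla^3\Phi(Y_t)\big)+\tfrac18\,\mathcal T_4\big(\nabla^4\Phi(Y_t)\big)\ \Big|\ \mathcal F_t\Big],
\end{equation}
where
\[
\mathcal T_3(\Lambda)=\sum_i\alpha_i^2\sum_a\epsilon_{ia}\Lambda[Z_i,P_{ia},P_{ia}],\qquad
\mathcal T_4(\Lambda)=\sum_i\alpha_i^2\sum_{a,b}\epsilon_{ia}\epsilon_{ib}\Lambda[P_{ia},P_{ia},P_{ib},P_{ib}].
\]
These functionals are linear. It is therefore enough to prove, for elementary $\Lambda$, that
\begin{equation}\label{eq:T}
|\mathcal T_3(\Lambda)|\le4R\|V\|,\qquad|\mathcal T_4(\Lambda)|\le8R^2\|V\|.
\end{equation}

We suppress the factors $\otimes I$ and write $|z|_i=\langle z,D_iz\rangle^{1/2}$. Lemma~\ref{lem:matrix} gives, for every vector $z$ and contraction $Q$,
\begin{gather}
\sum_a|P_{ia}z|^2=|z|_i^2,\qquad|Z_iz|\le\sqrt{b_i}\,|z|_i,\qquad\|Z_i\|\le2Rb_i,\label{eq:b1}\\
\Big|\sum_a\epsilon_{ia}P_{ia}QP_{ia}z\Big|\le2R\sqrt{b_i}\,|z|_i,\label{eq:b2}\\
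\sum_{a,b}|P_{ib}QP_{ia}z|^2\le4R^2b_i\,|z|_i^2.\label{eq:b3}
\end{gather}
In the last two we used that the row and the column formed by the $P_{ia}$ both have norm $\|D_i\|^{1/2}\le2R\sqrt{b_i}$.

Let $x,y$ be the end vectors of $\Lambda$, and fix $i$. In $\mathcal T_3$, the sum over $a$ has modulus at most $2Rb_i|x|_i|y|_i$. If $Z_i$ is in the middle position, this follows from \eqref{eq:b1} and Cauchy--Schwarz in $a$. If $Z_i$ is first or last, it follows from \eqref{eq:b1} and \eqref{eq:b2}.

In $\mathcal T_4$, the sum over $a,b$ has modulus at most $4R^2b_i|x|_i|y|_i$. To see this, split the product at its middle contraction. If the indices occur in the order $aabb$, apply \eqref{eq:b2} to both halves. If they occur in the order $abab$ or $abba$, apply Cauchy--Schwarz in $(a,b)$ and then \eqref{eq:b3} to both halves.

Finally, $\alpha_i^2b_i\le1$, and $\sum_i|x|_i|y|_i\le\|\sum_iD_i\|=2\|V\|$. This proves \eqref{eq:T}.
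\end{proof}

Eigenvalues are not smooth functions, so we replace $\lambda_k$ by a quantile of a smoothed eigenvalue counting function.

\begin{lemma}\label{lem:smooth}
Let $s\ge\log(9d)$, $\theta>0$ and $1\le k\le d$. There is a smooth function $q:\Hd\to\R$ such that, for every $Y$,
\[
|q(Y)-\lambda_k(Y)|\le\frac{3s}\theta\qquad\text{and}\qquad\tn{\nabla^rq(Y)}\le C\theta^{r-1}\quad(1\le r\le4).
\]
\end{lemma}

\begin{proof}
Let $p=\lceil2s\rceil\le3s$ and $\eta=p/\theta$. Let $f$ be the distribution function with density $c\,\varphi$, where $\varphi(x)=(1+x^2/\eta^2)^{-p}$ and $c$ is a normalizing constant. Put $N(Y)=\Tr f(Y)$, so that $\nabla N(Y)[H]=c\Tr(\varphi(Y)H)$. Define $q(Y)$ by
\begin{equation}\label{eq:implicit}
N\big(Y-q(Y)I\big)=k-\tfrac12.
\end{equation}
The function $x\mapsto N(Y-xI)$ decreases from $d$ to $0$ with nonzero derivative, so $q$ is well defined and smooth.

To compare $q$ with $\lambda_k$, note that
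\[
1-f(\eta)=f(-\eta)\le\frac{\int_1^\infty x(1+x^2)^{-p}dx}{2\int_0^1x(1+x^2)^{-p}dx}=\frac{2^{-p}}{1-2^{1-p}}<\frac1{2d}.
\]
If $\lambda_k\ge q+\eta$, the left side of \eqref{eq:implicit} is at least $kf(\eta)>k-\frac12$. If $\lambda_k\le q-\eta$, it is at most $k-1+d\,f(-\eta)<k-\frac12$. Hence $|q-\lambda_k|\le\eta\le3s/\theta$.

Next we bound the derivatives of $N$. The matrix $\varphi(Y)$ is a product of $2p$ resolvents $\mathcal R_\pm=(I\pm\ii Y/\eta)^{-1}$, and $\nabla\mathcal R_\pm[H]=\mp\ii\eta^{-1}\mathcal R_\pm H\mathcal R_\pm$. So for $1\le r\le4$, the form $\nabla^rN(Y)$ is a sum of at most $(2p+2)^{r-1}$ terms. Up to a factor of modulus one, each term is
\[
c\,\eta^{1-r}\Tr\big(F_1H_{\pi(1)}\cdots F_rH_{\pi(r)}\big),
\]
where $F_l$ is a product of $n_l$ resolvents and $\sum_ln_l=2p+r-1$. Each $F_l$ is a function of $Y$ with modulus $\varphi(Y)^{n_l/2p}$. Since $0<\varphi\le1$, we can write $F_l=\varphi(Y)^{t_l}Q_l$ with $t_l=n_l/(2p+r-1)$ and a contraction $Q_l$. Lemma~\ref{lem:norm}(iii) now gives
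\begin{equation}\label{eq:N}
\tn{\nabla^rN(Y)}\le(4\theta)^{r-1}\,c\Tr\varphi(Y)=(4\theta)^{r-1}\,\nabla N(Y)[I].
\end{equation}

Finally we differentiate \eqref{eq:implicit}, with all derivatives of $N$ evaluated at $Y-q(Y)I$. One differentiation gives $\nabla q=\nabla N/\nabla N[I]$, so $\tn{\nabla q}\le1$. For $r\ge2$, the chain rule gives
\[
\nabla N[I]\cdot\nabla^rq[H_1,\dots,H_r]=\sum_{\mathcal P}\nabla^{|\mathcal P|}N\big[(\Psi_S)_{S\in\mathcal P}\big].
\]
The sum runs over partitions of $\{1,\dots,r\}$ into at least two blocks. The arguments are $\Psi_{\{l\}}=H_l-\nabla q[H_l]I$, and $\Psi_S=-\nabla^{|S|}q[(H_l)_{l\in S}]\,I$ when $|S|\ge2$. By \eqref{eq:N}, Lemma~\ref{lem:norm}(i),(ii) and induction on $r$, the term indexed by $\mathcal P$ has norm at most
\[
C\,\nabla N[I]\ \theta^{|\mathcal P|-1}\prod_{S\in\mathcal P}\theta^{|S|-1}=C\,\nabla N[I]\ \theta^{r-1}.
\]
Dividing by $\nabla N[I]$ completes the proof.
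\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $s\ge\log(9d)$, and choose $T,\mathcal V,\delta$ as in Proposition~\ref{prop:var}. Since $T\le\ell$,
\begin{equation}\label{eq:eps}
(R\mathcal V)^{1/3}s^{2/3}+Rs\le C\varepsilon(s).
\end{equation}
Given $\mathcal F_T$, draw $\xi$ from $\mu_T$ and set $X=A_0+A(\xi)$. By \eqref{eq:loc}, $X$ has the required law. Both $X$ and $Y_T$ have conditional mean $M_T$, and Proposition~\ref{prop:bern} applied to $\mu_T$ gives
\begin{equation}\label{eq:rest}
\E\Big[\exp\Big(\frac{\|Y-M_T\|}{8R}\Big)\ \Big|\ \mathcal F_T\Big]\le2d\exp\Big(\frac{\|B_T\|}{8R^2}\Big)\qquad\text{for }Y\in\{X,Y_T\}.
\end{equation}

\emph{Part (a).} Define $\theta$ by
\[
1/\theta=R+\sigma_*/\sqrt s+(R\mathcal V/s)^{1/3}.
\]
Fix $k$ and a sign. Put $\bar\lambda_k=\E\lambda_k(G)$, take $q$ from Lemma~\ref{lem:smooth}, and let $\Phi=\exp(\pm\theta(q-\bar\lambda_k))$. The chain rule and Lemma~\ref{lem:norm} give $\tn{\nabla^r\Phi}\le C\theta^r\Phi$ for $r\le4$. Since $\theta R\le1$, Theorem~\ref{thm:drift} gives $|J_t|\le C_1R\theta^3\|V_t\|U_t$ with a universal $C_1$. Therefore
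\[
U_t\exp\Big(-C_1R\theta^3\int_0^t\|V_u\|\,du\Big)
\]
is a supermartingale.

By Weyl's inequality, $\lambda_k(Y_0)$ is a $\sigma_*$-Lipschitz function of $\zeta$. Gaussian concentration gives $U_0\le\exp(3s+\theta^2\sigma_*^2/2)\le e^{4s}$. Let $\mathcal G\in\mathcal F_T$ be the event \eqref{eq:good}. Since $R\theta^3\mathcal V\le s$,
\[
\E\big[\one_{\mathcal G}\Phi(Y_T)\big]=\E[\one_{\mathcal G}U_T]\le e^{(C_1+4)s}.
\]
Markov's inequality and a union bound over $k$ and the sign now give
\[
\Pr\Big[\mathcal G\ \text{ and }\ \max_k|\lambda_k(Y_T)-\bar\lambda_k|>(C_1+8)\frac s\theta\Big]\le2de^{-s}.
\]
On $\mathcal G$, \eqref{eq:rest} shows that each of $\|X-M_T\|$ and $\|Y_T-M_T\|$ exceeds $14Rs$ with conditional probability at most $2de^{-s}$. Also $\Pr[\mathcal G^c]\le3de^{-s}$. By Weyl's inequality and \eqref{eq:eps},
\[
\max_k|\lambda_k(X)-\bar\lambda_k|\le(C_1+8)\frac s\theta+28Rs\le C\big(\sigma_*\sqrt s+\varepsilon(s)\big)
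\]
outside an event of probability $9de^{-s}$. The resulting tail bound is trivially true for $s<\log(9d)$ as well. To remove the factor $9$, note that (a) is vacuous unless $s\ge\log2$. In that case use the bound at $5s$, together with $9e^{-5s}\le e^{-s}$ and $\varepsilon(5s)\le5\varepsilon(s)$.

\emph{Part (b).} Take $s=\log(9d)$ and $1/\theta=R+(R\mathcal V/s)^{1/3}$, with the corresponding $q$. Let $\psi_\theta$ be the convolution of $\psi$ with the centered normal density of variance $\theta^{-2}$. Then $|\psi_\theta-\psi|\le1/\theta$ and $|\psi_\theta^{(r)}|\le C\theta^{r-1}$ for $1\le r\le4$. So $\Phi=\psi_\theta\circ q$ satisfies
\[
|\Phi-\psi\circ\lambda_k|\le4s/\theta,\qquad\tn{\nabla^r\Phi}\le C\theta^{r-1}\quad(1\le r\le4).
\]
Both $U_t$ and $J_t$ are bounded, so the local martingale in Theorem~\ref{thm:drift} is a martingale. With the expectation bounds of Proposition~\ref{prop:var}, this gives
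\[
|\E\Phi(Y_T)-\E\Phi(G)|\le CR\theta^2\mathcal V\le Cs/\theta.
\]
Jensen's inequality in \eqref{eq:rest} gives
\[
\E\|X-Y_T\|\le16R\log(2d)+2\,\E\|B_T\|/R\le28Rs.
\]
The total error is at most $Cs/\theta$, which is at most $C\varepsilon(\log d)$ by \eqref{eq:eps}.
\end{proof}

For the corollary we use the following result about Gaussian matrices.

\begin{fact}[{\cite[Theorem 2.2]{BCSvH24}}]\label{fact:free}
For every $u\ge0$,
\[
\Pr\Big[d_H\big(\spec(G),\spec(X_{\rm free})\big)>C\sqrt{v\sigma}\,(\log d)^{3/4}+C\sigma_*u\Big]\le e^{-u^2}.
\]
\end{fact}

\begin{proof}[Proof of Corollary \ref{cor:free}]
By Gaussian concentration, $\max_k|\lambda_k(G)-\bar\lambda_k|\le C\sigma_*\sqrt{\log d}$ with probability at least $1/2$. So some outcome satisfies both this bound and the bound of Fact~\ref{fact:free} with $u=1$. Since $\sigma_*\le\sqrt{v\sigma}$, the deterministic set $\{\bar\lambda_1,\dots,\bar\lambda_d\}$ is within Hausdorff distance $C\sqrt{v\sigma}(\log d)^{3/4}$ of $\spec(X_{\rm free})$. Theorem~\ref{thm:main}(a) now gives the first claim. The second follows by applying the first to $X-\E X$.
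\end{proof}

\section{Comparison with \texorpdfstring{\cite{BvH24} and \cite{KKS22}}{[BvH24] and [KKS22]}}\label{sec:compare}

The universality principle for independent sums reads as follows.

\begin{theorem}[{\cite[Theorem 2.6]{BvH24}}]\label{thm:bvh}
Let $X$ be a fixed Hermitian matrix plus a sum of independent centered Hermitian matrices of norm at most $R$. Let $G$ be the Gaussian matrix with the same mean and covariance. Then for all $s>0$,
\[
\Pr\Big[d_H\big(\spec(X),\spec(G)\big)>C\big(\sigma_*\sqrt s+R^{1/3}\sigma^{2/3}s^{2/3}+Rs\big)\Big]\le de^{-s}.
\]
\end{theorem}

For summands with finitely many values, this is a special case of Theorem~\ref{thm:main}(a) and Gaussian concentration. Introduce one coordinate for each value of each summand. The generating polynomial is then a product of linear forms with nonnegative coefficients, so the measure is strong Rayleigh, and $\tau\le\sigma$. For a general strong Rayleigh measure, we obtain the same bound after replacing either $\sigma$ by $\tau$ or $R$ by $\ell R$.

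We next turn to sparsification. Consider a connected graph on $N\ge3$ vertices with edge weights $w_e$, signed incidence vectors $\chi_e$ and Laplacian $\mathcal L$. We work on the space $\one^\perp$ and put $y_e=\sqrt{w_e}\,\mathcal L^{-1/2}\chi_e$. A random spanning tree, chosen with probability proportional to the product of its weights, is strong Rayleigh \cite{BBL09}. By the transfer current theorem \cite{BP93}, it contains $e$ with probability $|y_e|^2$, and distinct edges $e,f$ have covariance $-\langle y_e,y_f\rangle^2$.

Let $\Pi_e$ be the orthogonal projection onto $y_e$, and for independent trees $T_1,\dots,T_m$ put
\[
X=\frac1m\sum_{l=1}^m\sum_{e\in T_l}\Pi_e.
\]
Then $\E X=I$, and $\|X-I\|$ is the relative spectral error of the reweighted union of the trees. The matrix Chernoff bound of \cite{KKS22} shows that this error is $O(\sqrt{(\log N)/m})$ with high probability when $m\ge C\log N$. Theorem~\ref{thm:main} identifies its leading term for each graph.

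\begin{corollary}\label{cor:trees}
Let $\Gamma=\sum_{e<f}g_{ef}\langle y_e,y_f\rangle(\Pi_e-\Pi_f)$, with independent standard normal $g_{ef}$. For every $m\ge\log N$,
\[
\Big|\,\E\|X-I\|-\frac{\E\|\Gamma\|}{\sqrt m}\Big|\le C\Big(\frac{\log N}m\Big)^{2/3}.
\]
\end{corollary}

\begin{proof}
A product of strong Rayleigh measures is strong Rayleigh. The covariance of one tree is the Laplacian with weights $\langle y_e,y_f\rangle^2$, so the Gaussian model of $X$ is $I+\Gamma/\sqrt m$. We have $R=1/m$ and $\tau^2\le m^{-1}\|\sum_e|y_e|^2\Pi_e\|=1/m$. Apply Theorem~\ref{thm:main}(b) to the largest eigenvalue of $(X-I)\oplus(I-X)$.
\end{proof}

The remainder is $o(\sqrt{(\log N)/m})$ as soon as $m/\log N\to\infty$. For the complete graph, $2\Gamma$ is a Laplacian with centered Gaussian edge weights. Its diagonal has covariance $\frac{N-2}N(I-\one\one^{\mathsf T}/N)$, as do the degrees of a uniform tree. Its off-diagonal part has expected norm $O(1)$, by comparison with a Wigner matrix, because the covariance of the edge weights is at most $(4/N)I$. Hence, as $N\to\infty$ and $m/\log N\to\infty$,
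\[
\E\|X-I\|=(1+o(1))\sqrt{\frac{\log N}{2m}}.
\]

For adjacency matrices the logarithm disappears altogether. Let $X$ now be the adjacency matrix, with multiplicities, of the union of $m$ independent uniform spanning trees of the complete graph. Within one tree, an edge has variance $2(N-2)/N^2$, adjacent edges have covariance $-1/N^2$, and disjoint edges are uncorrelated. Therefore
\[
\E(X-\E X)^2=m\,\frac{N-2}{N^2}\big((2N-1)I-\one\one^{\mathsf T}\big)\preceq2mI.
\]
Also $R=1$, $\tau^2\le2m$ and $\sigma_*^2\le v^2\le8m/N$. If $N\to\infty$ and $m/\log^4N\to\infty$, Corollary~\ref{cor:free} with $s=2\log N$ gives
\[
\|X-\E X\|\le(2+o(1))\sqrt{2m}
\]
with probability at least $1-1/N$. This is asymptotically the Ramanujan bound for degree $2m$. A Bernstein inequality gives only $O(\sqrt{m\log N})$.

Finally, although Chernoff and Bernstein bounds hold for the bases of every matroid \cite{Erc26}, Theorem~\ref{thm:main} does not. For even $n$, the $n$-element subsets of $\{1,\dots,2n\}$ with at most $n/2$ elements in $\{1,\dots,n\}$ are the bases of a matroid. Choose one uniformly, and let $X$ be its number of elements in $\{1,\dots,n\}$, times the $2\times2$ identity. This number is a hypergeometric variable conditioned to be at most its mean. After rescaling it has a half-normal limit, so its Wasserstein distance from every Gaussian is at least a constant times $\sqrt n$. Part (b) would bound that distance by $O(n^{1/3})$.

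\section{Conclusion and Open Questions}

We have shown that the spectrum of a strong Rayleigh sum of small matrices is determined, to leading order, by its mean and covariance. Questions about such spectra thereby reduce to questions about Gaussian matrices. After homogenization, the proof uses the strong Rayleigh property only to know that Theorem~\ref{thm:third} holds under every external field.

Three questions remain. First, when the error is expressed through the true variance $\sigma^2$, our bound contains the logarithm $\ell$, which comes from the running time of the localization. We do not know whether Theorem~\ref{thm:bvh} holds unchanged for all strong Rayleigh measures. Second, scalar central limit theorems need only a zero-free sector for the generating polynomial \cite{MS19}, and the same hypothesis may be enough for spectral universality. Third, our results concern linear functions of $\xi$. For the Lipschitz functions treated in \cite{ABY20,Kat20,AK25,Erc26}, it would be interesting to find conditions on second differences under which the Gaussian model still predicts the spectrum.

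\end{document}
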